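\documentclass[12pt,a4paper,centertags]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{div}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\el}{\mathbf{l}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\uno}[1]{\mathbf{1}_{#1}}
\newcommand{\lin}{\mathrm{lin}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\br}[1]{\langle #1\rangle}

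\begin{document}
\title[Branching trees pruned by lifetime]{A principal value representation
for the solutions to non-linear PDEs using branching trees pruned by lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of semi-linear parabolic systems with polynomial non-linearity are
represented, for data of any size and on their whole interval of existence, as
principal values of expectations over a branching tree. Trees are discarded
according to the lifetimes of their particles, by one rule that serves for all
equations. For the Navier--Stokes equations with arbitrary data of finite energy
the same rule produces Leray solutions for all times, in three dimensions along
subsequences.

We also construct a quadratic system for which every pruning based on the
genealogy alone, including that of Bl\"omker, Romito and Tribe, gives a wrong
value.
\end{abstract}
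\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
We study the representation by branching particles of solutions to semi-linear
parabolic equations and systems
\begin{equation}\label{e:pde}
\partial_t u=\mathscr{A}u+\mathscr{F}(u)+f,
\end{equation}
with $\mathscr{F}$ a polynomial. Duhamel's formula for \eqref{e:pde} can be read
as a description of the first event in a branching process. This leads to a
functional $R_t$ of a random tree and to the formula
\begin{equation}\label{e:naive}
\chi_k(t)=\E_k[R_t].
\end{equation}
In McKean \cite{McK} the left hand side is the value of $u$ at a point. In
Le Jan and Sznitman \cite{LJS} it is a weighted Fourier mode, and $\mathscr{F}$
may then contain derivatives.

Formula \eqref{e:naive} requires $R_t$ to be integrable. Integrability is governed
by a comparison equation without cancellations, which may blow up long before
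\eqref{e:pde} does. For this reason the general results concern small data or
short times; see Bhattacharya et al.\ \cite{BCDG} and Dascaliuc, Pham and Thomann
\cite{DPT} for the Navier--Stokes equations, and Henry-Labord\`ere et al.\
\cite{HOTTW} for branching diffusions.

Morandin \cite{Mor} went beyond integrability for a class of scalar ODEs, by a
resummation. Bl\"omker, Romito and Tribe \cite{BRT} proposed to read
\eqref{e:naive} as a singular integral, that is, to find events $\Omega_n$ of
probability increasing to one such that $\E_k[R_t\uno{\Omega_n}]\to\chi_k(t)$.
They defined such events for a general quadratic system, and proved convergence
for scalar ODE examples and for the one-dimensional Burgers equation
\cite[Theorem 5.3]{BRT}. Their expectations solve a semi-implicit iteration. For
the Burgers equation with smooth data, Unterberger \cite{Unt} proved that such an
iteration converges in every dimension. Long times have also been reached by
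restarting the representation on short intervals, with the help of an a priori
bound on the solution, as in Bouchard et al.\ \cite{BTWZ} and Fouque, Ichiba and
Lam \cite{FIL}. This gives a chain of expectations, each of which supplies the
data for the next. We know of no earlier pruning that has been shown to converge
for a general class of equations.

Our first aim is to carry out the programme of \cite{BRT} for all the systems in
their abstract setting, and for polynomial systems of any degree. Let $\sigma_t$
be the shortest lifetime among the particles born before time $t$, the root and
first children excepted. Theorem \ref{thm:main} states that
\begin{equation}\label{e:pv}
\chi_k(t)=\lim_{\eps\downarrow0}\E_k\bigl[R_t\,\uno{\{\sigma_t\ge\eps\}}\bigr]
\qquad\text{for all }t<T_*,
\end{equation}
where $T_*$ is the maximal time of existence. No smallness, sign condition or
conservation law is assumed. The convergence is uniform in $k$, with a rate that
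cannot in general be improved, and $T_*$ is exactly the time at which the pruned
expectations cease to be bounded uniformly in $k$ and $\eps$. For linearly stable
solutions the convergence is uniform on $[0,\infty)$. In particular the global
representation of \cite{BRT} for the Burgers equation extends to all dimensions,
and in dimension one it becomes uniform in time, for data of mean zero and a
bounded force of any size (Corollary \ref{cor:burgers}).

The observation behind \eqref{e:pv} is that the pruned expectations solve an
equation with delay $\eps$. Approximation by delay equations is classical. For
ODEs it goes back to Tonelli, and for the Navier--Stokes equations our delay
equation is a variant of the retarded mollification of Caffarelli, Kohn and
Nirenberg \cite{CKN}.

Our second aim is to go beyond $T_*$ for the Navier--Stokes equations.
Theorem \ref{thm:ns} treats the cascade of Le Jan and Sznitman, on the torus or in
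the whole space, with any data of finite energy. In two dimensions the pruned
expectations converge to the solution for all times. In three dimensions they
converge for as long as a strong solution exists, and along subsequences they
converge for all times to suitable Leray--Hopf solutions. We do not know whether
the passage to a subsequence is necessary.

Finally we ask whether the original pruning of \cite{BRT} also converges to the
solution on $[0,T_*)$ for every system. It does not. Theorem \ref{thm:nogo} gives
a quadratic system in their class, with a bounded global solution, and a mode
where the solution is non-zero although each genealogy contributes zero to the
expectation. Thus no pruning or reweighting of genealogies can replace
\eqref{e:pv}.

Sections \ref{s:setting} and \ref{s:tree} contain the setting and the tree, both
adapted from \cite{BRT}. The main theorem is proved in Section \ref{s:pruned}.
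Section \ref{s:ns} treats the Navier--Stokes equations and Section \ref{s:nogo}
the counterexample.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Abstract setting and examples}\label{s:setting}
\subsection{The general system}
Let $\K$ be a finite or countable set of types. Let $(P_t)$ be the transition
semigroup, with generator $A$, of a conservative c\`adl\`ag Markov process on a
Polish space $S$. For systems of Fourier modes $S$ is a single point, so that
$A=0$ and $P_t$ is the identity. We consider functions $\chi_k(t,x)\in\C^r$, for
$k\in\K$ and $x\in S$, that solve
\begin{equation}\label{e:system}
\partial_t\chi_k=A\chi_k+\la_k\bigl[-\chi_k+F_k(\chi,\chi)+d_k\ga_k\bigr],
\end{equation}
where
$$
F_k(v,w)=\sum_{\el}q_{k,\el}\,B_{k,\el}(v_{l_1},w_{l_2},\dots,w_{l_j}).
$$
The sum is over words $\el=(l_1,\dots,l_j)$ in $\K$ of length $1\le j\le J$, with
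$J$ fixed. Each $B_{k,\el}:(\C^r)^j\to\C^r$ is $j$-linear, may depend measurably
on $(t,x)$, and has norm at most a fixed constant $C_b$. The numbers $\la_k>0$
and $q_{k,\el},d_k\ge0$ satisfy, with $q_k=\sum_\el q_{k,\el}$,
\begin{equation}\label{e:q}
q_k+d_k=1,\qquad q_k\to0\quad\text{as }k\to\infty.
\end{equation}
The second condition means that $\{k:q_k>\delta\}$ is finite for every
$\delta>0$. These are the standing assumptions of \cite{BRT}.

Let $\X_T$ be the space of families of measurable functions for which
$$
\|v\|_T=\sup\{|v_k(t,x)|:k\in\K,\ 0\le t\le T,\ x\in S\}
$$
is finite. We always assume that $\chi(0)$ is bounded and measurable and that
$\ga\in\X_T$ for every $T$. Put
$$
(Ig)_k(t)=\int_0^t\la_k\e^{-\la_k(t-s)}P_{t-s}g_k(s)\,ds
$$
and $\chi_k^\lin(t)=\e^{-\la_kt}P_t\chi_k(0)+d_k(I\ga)_k(t)$. A solution on
$[0,T]$ is an element $\chi\in\X_T$ such that
\begin{equation}\label{e:mild}
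\chi=\chi^\lin+IF(\chi,\chi).
\end{equation}
On arguments bounded by $\rho$, the map $F_k$ is bounded by $C(\rho)q_k$ and has
Lipschitz constant at most $C(\rho)q_k$. Splitting the integral at time $t$ gives
\begin{equation}\label{e:increment}
\bigl|(Ig)_k(t+h)-\e^{-\la_kh}P_h(Ig)_k(t)\bigr|
\le(1-\e^{-\la_kh})\sup_{s\le t+h,\,x\in S}|g_k(s,x)|.
\end{equation}

The system (2.1) of \cite{BRT} is the case where $S$ is a point, $\K=\Z^d$ and
$J=2$, their flips being the words $\el=(k)$. So \eqref{e:system} includes their
Burgers, vorticity and surface growth examples.

\subsection{The Burgers equation}\label{ss:burgers}
On the torus $[0,2\pi)^d$ consider
\begin{equation}\label{e:burgers}
\partial_tu=\Delta u-(u\cdot\nabla)u+f,\qquad u=\sum_{k\in\Z^d}u_k\e^{\im k\cdot x}.
\end{equation}
Write $\br k=1\vee|k|$, fix $\alpha>d$, and set $\chi_k=\br k^\alpha u_k$ and
$\la_k=\br k^2$. For $l+m=k$ and $l\ne0$ let
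$$
q_{k,(l,m)}=\frac{|l|\br k^{\alpha-2}}{C_b\br l^\alpha\br m^\alpha},
\qquad B_{k,(l,m)}(a,b)=-\im C_b\Bigl(b\cdot\frac l{|l|}\Bigr)a.
$$
The damping that this puts on the zero mode is cancelled by taking
$q_{0,(0)}=1/C_b$ and $B_{0,(0)}(a)=C_ba$. All other words have probability zero.

Suppose that $l+m=k$, and let $N$ be the longer and $n$ the shorter of the two
vectors. Then $\br N\ge\br k/2$ and $|l|\le\br N$. Hence, for any $b\ge1$ and any
non-negative sequence $(a_l)$,
\begin{equation}\label{e:tame}
\sum_{l+m=k}|l|\,a_la_m\le C\br k^{1-b}\,\sup_l\bigl(\br l^ba_l\bigr)\sum_na_n .
\end{equation}
In particular $q_k\le C/(C_b\br k)$. We choose $C_b$ so that $q_k\le\frac12$, and
put $\ga_k=\br k^{\alpha-2}f_k/d_k$. Then \eqref{e:burgers} has the form
\eqref{e:system}. Composing $B_{k,(l,m)}$ with the projection onto $k^\perp$ gives
the Navier--Stokes equations, in any dimension.

\subsection{Reaction--diffusion equations}
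The equation
$$
\partial_tu=Au+\sum_{j=0}^Jc_j(t,x)u^j,
$$
with bounded measurable complex coefficients, is \eqref{e:system} with a single
type. Take rate one and give probability $1/(J+1)$ to each of $0,1,\dots,J$
children. The forcing is $(J+1)c_0$, and the $j$-linear map is the product
multiplied by $(J+1)(c_j+\uno{\{j=1\}})$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The branching particle system}\label{s:tree}
\subsection{Existence and uniqueness}
The products $\la_kq_k$ may be unbounded, so we need a substitute for Gronwall's
lemma.

\begin{lemma}\label{l:gronwall}
Let $K>0$.
\begin{enumerate}
\item[(a)] There is $\beta=\beta(K)$ such that, if $v\in\X_T$ and
$$
|v_k(t,x)|\le a+Kq_k\int_0^t\la_k\e^{-\la_k(t-s)}\|v\|_s\,ds
$$
for all $k$, $x$ and $t\le T$, then $\|v\|_T\le2a\e^{\beta T}$.
\item[(b)] If $|g_k|\le Kq_k$ on $[0,T]\times S$ for all $k$, then
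$t\mapsto\|Ig\|_t$ is continuous on $[0,T]$ and vanishes at $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{e:q} we can choose $\beta$ with $Kq_k\la_k/(\la_k+\beta)\le\frac12$ for
all $k$. Let $M=\sup_{t\le T}\e^{-\beta t}\|v\|_t$. The hypothesis gives
$\|v\|_t\le a+\frac12M\e^{\beta t}$, so $M\le2a$. This proves (a).

For (b), inequality \eqref{e:increment} gives
$$
\|Ig\|_t\le\|Ig\|_{t+h}\le\|Ig\|_t+K\sup_kq_k(1-\e^{-\la_kh}),
$$
and by \eqref{e:q} the supremum tends to zero with $h$.
\end{proof}

The next statement is \cite[Theorem 3.1]{BRT} in the present setting.

\begin{proposition}\label{p:exist}
There is a maximal $T_*\in(0,\infty]$ such that \eqref{e:mild} has a solution on
$[0,T]$ for all $T<T_*$. The solution is unique. If $T_*<\infty$, then
$\|\chi\|_T\to\infty$ as $T\uparrow T_*$.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma \ref{l:gronwall}(a). Let $\pi_\rho$ be the radial
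retraction of $\C^r$ onto the ball of radius $\rho$. The computation in that
lemma shows that $v\mapsto\chi^\lin+IF(\pi_\rho v,\pi_\rho v)$ is a contraction of
each $\X_T$ for the norm $\sup_t\e^{-\beta t}\|v\|_t$, if $\beta$ is large. Its
fixed point $v^\rho$ is therefore defined for all times.

Let $T_*\ge0$ be the supremum of the times of existence. Suppose that
$T_*<\infty$ and that $|\chi_k|\le M$ on $[0,T_*)$, a condition which is void if
$T_*=0$. Put $M'=\|\chi^\lin\|_{T_*+1}$ and $\rho=M+2M'+1$. Then $v^\rho=\chi$
before $T_*$. By Lemma \ref{l:gronwall}(b) we have
$\|v^\rho-\chi^\lin\|_T\le M+M'+1$ for some $T\in(T_*,T_*+1)$. So
$\|v^\rho\|_T\le\rho$ and $v^\rho$ solves \eqref{e:mild} on $[0,T]$. This
contradiction proves both $T_*>0$ and the last assertion.
\end{proof}

\subsection{The branching tree}
A particle of type $k$ lives for an exponential time of rate $\la_k$, during which
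it moves in $S$ according to $(P_t)$. At the end of its life it dies without
children with probability $d_k$. With probability $q_{k,\el}$ it leaves an
\emph{ordered} list of children, of types $l_1,\dots,l_j$, which start from its
final position. Given its type and starting point, the lifetime, motion and
offspring of a particle are independent of each other and of the past. We write
$\Pb_{k,x}$ for the law of the tree whose root has type $k$ and starts from $x$ at
time $0$. Let $N_t$ count the root and the particles born strictly before $t$.

\begin{lemma}\label{l:finite}
For each $t$, $N_t$ is almost surely finite.
\end{lemma}
\begin{proof}
We argue as in \cite[Lemma 3.4]{BRT}. Conditioning on the life of the root shows
that $\Pb_{k,x}[N_t<\infty]$ solves \eqref{e:mild} with $r=1$, with ordinary
products for the $B_{k,\el}$, and with $\chi(0)=\ga=1$. By \eqref{e:q} so does the
constant $1$, and solutions are unique.
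\end{proof}

\subsection{The evaluation along the tree}
Let the root have type $k$, lifetime $\zeta$ and path $(x_s)$. On
$\{N_t<\infty\}$ define recursively
\begin{equation}\label{e:eval}
R_t=\begin{cases}
\chi_k(0,x_t)&\zeta\ge t,\\
\ga_k(t-\zeta,x_\zeta)&\zeta<t,\text{ no children},\\
B_{k,\el}\bigl(R^{(1)}_{t-\zeta},\dots,R^{(j)}_{t-\zeta}\bigr)
  &\zeta<t,\text{ children of types }\el.
\end{cases}
\end{equation}
Here $B_{k,\el}$ is taken at $(t-\zeta,x_\zeta)$. The superscript $(i)$ refers to
the tree rooted at the $i$th child, with time measured from its birth. We set
$R_t=0$ on $\{N_t=\infty\}$. This is the functional of \cite{LJS,BRT}. Its
integrability will never be assumed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The pruned approximation}\label{s:pruned}
\subsection{An ODE example}
For $\dot u=-u+u^2$ the particles split in two at rate one, and $R_t$ is $u(0)$
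raised to the number of particles alive at $t$. If $|u(0)|>1$ this is not
integrable for large $t$, although the solution is global for every complex
$u(0)\notin(1,\infty)$.

Keep only the trees in which every second child born before $t$ lives for a time
at least $\eps$. A given second child passes this test with probability
$\e^{-\eps}$, and having passed it behaves like a particle born $\eps$ later. So
the expectation over the trees that are kept solves
$$
\dot u^\eps(t)=-u^\eps(t)+u^\eps(t)\,\e^{-\eps}u^\eps\bigl((t-\eps)^+\bigr).
$$
On each interval $[n\eps,(n+1)\eps]$ this equation is linear, so it cannot blow
up. It is also a small perturbation of the original equation for as long as its
solution stays bounded. Both properties hold for every system \eqref{e:system}.

\subsection{The general approximation scheme}
Call a particle \emph{younger} if it is neither the root nor a first child. On
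$\{N_t<\infty\}$ let $\sigma_t$ be the minimum of the lifetimes of the younger
particles born strictly before $t$, with $\min\emptyset=\infty$. Lifetimes are
counted in full, even when they extend past $t$. On $\{N_t=\infty\}$ let
$\sigma_t=0$. The events $\{\sigma_t\ge\eps\}$ do not involve the data or the maps
$B_{k,\el}$. By Lemma \ref{l:finite} they increase to an event of probability one
as $\eps\downarrow0$. Define
$$
Z_t=R_t\,\uno{\{\sigma_t\ge\eps\}},\qquad\chi_k^\eps(t,x)=\E_{k,x}[Z_t],
$$
and introduce the delay operator
$$
(D_\eps v)_k(s)=\e^{-\la_k\eps}\,P_{s\wedge\eps}\,v_k\bigl((s-\eps)^+\bigr).
$$

\begin{proposition}\label{p:delay}
For all $\eps>0$, $p\ge1$ and $T<\infty$, the moments $\E_{k,x}|Z_t|^p$ are
bounded over $k\in\K$, $x\in S$ and $t\le T$. Moreover, for all times,
\begin{equation}\label{e:delay}
\chi^\eps=\chi^\lin+IF(\chi^\eps,D_\eps\chi^\eps).
\end{equation}
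\end{proposition}
\begin{proof}
In the first two cases of \eqref{e:eval} we have $Z_t=R_t$. In the third case,
with $s=t-\zeta$,
\begin{equation}\label{e:recZ}
Z_t=B_{k,\el}\Bigl(Z^{(1)}_s,\ Z_s^{(2)}\uno{\{\zeta^{(2)}\ge\eps\}},\ \dots,\
Z_s^{(j)}\uno{\{\zeta^{(j)}\ge\eps\}}\Bigr).
\end{equation}
Given the life and the offspring of the root, the $j$ arguments are independent.

Now consider a tree conditioned on $\zeta\ge\eps$. If $s\le\eps$, then
$Z_s=\chi_k(0,x_s)$. If $s>\eps$, delete the first $\eps$ units of the life of the
root. By the lack of memory of $\zeta$ and the Markov property, the new tree has
law $\Pb_{k,x_\eps}$ given $x_\eps$. Its functional $Z_{s-\eps}$ is the functional
$Z_s$ of the old tree, because the root is not subject to the test. In both cases
\begin{equation}\label{e:memory}
\E_{k,x}\bigl[Z_s\uno{\{\zeta\ge\eps\}}\bigr]=(D_\eps\chi^\eps)_k(s,x),
\end{equation}
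provided the first moments are bounded. Let $H_t$ be the largest generation of a
particle counted by $N_t$, the root having generation $0$. The same argument gives
the analogue of \eqref{e:memory} for the non-negative functional
$|Z_s|^p\uno{\{H_s\le N\}}$.

Put $m^N_k(t,x)=\E_{k,x}[|Z_t|^p\uno{\{H_t\le N\}}]$. Trees with $H_t\le N$ have
bounded size, so $m^N\in\X_T$. Let $a=\max(1,\sup|\chi(0)|,\|\ga\|_T)^p$.
Conditioning on the life of the root and using \eqref{e:recZ}, we obtain
\begin{multline*}
m_k^N(t,x)\le m_k^{N+1}(t,x)\\
\le a+C_b^p\,q_k\int_0^t\la_k\e^{-\la_k(t-s)}\,\|m^N\|_s\,
\bigl(1\vee\|m^N\|_{(s-\eps)^+}\bigr)^{J-1}ds .
\end{multline*}
Suppose that $\|m^N\|_{n\eps\wedge T}$ is bounded uniformly in $N$, as it is for
$n=0$. Then the last factor is bounded uniformly in $N$ for
$s\le(n+1)\eps\wedge T$. Lemma \ref{l:gronwall}(a) now bounds
$\|m^N\|_{(n+1)\eps\wedge T}$ uniformly in $N$. After finitely many steps we reach
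$T$, and monotone convergence gives the moment bound. We may therefore take
expectations in \eqref{e:recZ}, and \eqref{e:memory} gives \eqref{e:delay}.
\end{proof}

\subsection{Convergence on the whole interval of existence}
The error will be measured by the largest probability that a particle has a
younger child which fails the test,
$$
\eta(\eps)=\sup_{k\in\K}\sum_\el q_{k,\el}
\bigl(1-\e^{-\eps(\la_{l_2}+\dots+\la_{l_j})}\bigr).
$$
Each sum is at most $q_k$ and tends to zero with $\eps$ by dominated convergence.
Hence \eqref{e:q} implies that $\eta(\eps)\to0$.

Let $L$ be the derivative of $v\mapsto F(v,v)$ at the solution $\chi$, that is,
$$
(Lv)_k=\sum_\el q_{k,\el}\sum_{i=1}^j
B_{k,\el}(\chi_{l_1},\dots,v_{l_i},\dots,\chi_{l_j}).
$$
We call a global solution \emph{linearly stable} if there is $K_0$ such that, for
all $t$ and all $v,g\in\X_t$,
\begin{equation}\label{e:stable}
v=I(Lv+g)\ \text{ on }[0,t]\quad\Longrightarrow\quad\|v\|_t\le K_0\|g\|_t .
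\end{equation}

\begin{theorem}[Principal value representation]\label{thm:main}
Consider any system \eqref{e:system}, with maximal solution $\chi$ on $[0,T_*)$.
\begin{enumerate}
\item[(i)] For each $T<T_*$ there is $C$ such that
$\|\chi^\eps-\chi\|_T\le C\eta(\eps)$ for all small $\eps$. In particular
$$
\chi_k(t,x)=\lim_{\eps\downarrow0}\E_{k,x}\bigl[R_t\,\uno{\{\sigma_t\ge\eps\}}\bigr]
\qquad\text{for all }t<T_*.
$$
\item[(ii)] If $T_*\le T<\infty$, then $\|\chi^\eps\|_T\to\infty$ as
$\eps\downarrow0$.
\item[(iii)] Suppose that $T_*=\infty$, that $\chi$ and $\ga$ are bounded on
$[0,\infty)$, and that $\chi$ is linearly stable. Then
$\sup_T\|\chi^\eps-\chi\|_T\le C\eta(\eps)$ for all small $\eps$.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove (i) and (iii) together. The time $t$ ranges over $[0,T]$ in the first
case and over $[0,\infty)$ in the second. Constants do not depend on $t$ or
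$\eps$. In case (i) the implication \eqref{e:stable} holds for $t\le T$ by
Lemma \ref{l:gronwall}(a), since $|(Lv)_k(s)|\le Cq_k\|v\|_s$ and
$\|Ig\|_t\le\|g\|_t$. In case (iii) it holds by assumption.

Let $v=\chi^\eps-\chi$, and suppose that $\|v\|_t\le1$. Then $\chi^\eps$ and
$D_\eps\chi^\eps$ are bounded by a constant on $[0,t]$. By \eqref{e:delay},
$$
\chi_k^\eps(s)=\e^{-\la_ks}P_s\chi_k(0)+(Ih)_k(s),\qquad\text{where }\|h\|_t\le C.
$$
We claim that
\begin{equation}\label{e:consist}
|\chi_k^\eps(s)-(D_\eps\chi^\eps)_k(s)|\le C(1-\e^{-\la_k\eps})\qquad\text{for }s\le t.
\end{equation}
For $s\ge\eps$ this follows from \eqref{e:increment}. For $s<\eps$ the difference
equals $(\e^{-\la_ks}-\e^{-\la_k\eps})P_s\chi_k(0)+(Ih)_k(s)$, and both terms obey
the bound. Changing the arguments of $B_{k,\el}$ one at a time and using
\eqref{e:consist}, we get
$$
|F_k(\chi^\eps,D_\eps\chi^\eps)-F_k(\chi^\eps,\chi^\eps)|
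\le C\sum_\el q_{k,\el}\sum_{i=2}^j(1-\e^{-\la_{l_i}\eps})\le CJ\eta(\eps)
$$
on $[0,t]$. Multilinearity also gives
$\|F(\chi^\eps,\chi^\eps)-F(\chi,\chi)-Lv\|_t\le C\|v\|_t^2$.

Subtracting \eqref{e:mild} from \eqref{e:delay}, we find that $v=I(Lv+g)$ with
$\|g\|_t\le C(\eta(\eps)+\|v\|_t^2)$. By \eqref{e:stable} there is $C_1\ge1$ such
that
$$
\|v\|_t\le1\quad\Longrightarrow\quad\|v\|_t\le C_1\bigl(\eta(\eps)+\|v\|_t^2\bigr).
$$
Take $\eps$ so small that $\eta(\eps)<1/(4C_1^2)$. Then
$$
\|v\|_t\le\frac1{2C_1}\quad\Longrightarrow\quad\|v\|_t\le2C_1\eta(\eps)<\frac1{2C_1}.
$$
The function $t\mapsto\|v\|_t$ is continuous and vanishes at $0$. This follows
from Lemma \ref{l:gronwall}(b), because
$v=I(F(\chi^\eps,D_\eps\chi^\eps)-F(\chi,\chi))$ and $\chi^\eps$ is locally bounded
by Proposition \ref{p:delay}. So $\|v\|_t$ never reaches $1/(2C_1)$, which proves
(i) and (iii).

For (ii), part (i) gives $\liminf_{\eps\downarrow0}\|\chi^\eps\|_T\ge\|\chi\|_{T'}$
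for every $T'<T_*$. Let $T'\uparrow T_*$ and use Proposition \ref{p:exist}.
\end{proof}

\begin{remark}
The rate $\eta(\eps)$ is attained for every branching mechanism with
$\la_{\min}=\inf_k\la_k>0$. Take ordinary products and $\chi(0)=\ga=1$. Then
$R_t=1$ and $\chi=1$, so the error is $\Pb_{k,x}[\sigma_t<\eps]$. Looking only at
the children of the root gives
$\|\chi^\eps-\chi\|_T\ge(1-\e^{-\la_{\min}T})\eta(\eps)$.
\end{remark}

\begin{remark}
When $R_t$ is not integrable, the moments of $Z_t$ diverge as $\eps\downarrow0$,
and the limit exists only through cancellation. We make no claim about the
efficiency of \eqref{e:pv} as a Monte Carlo method.
\end{remark}

\subsection{Global convergence for the Burgers equation}
We use the notation of Section \ref{ss:burgers}. For $d=1$ the hypotheses of the
first part below are those of \cite[Theorem 5.3]{BRT}, without the condition
$u(0)\in H^1$.

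\begin{corollary}\label{cor:burgers}
Let $\alpha>d\ge1$ and $\nu=\frac12\min(1,\alpha-1)$. Let $u(0)$ and $f$ be real,
with
\begin{equation}\label{e:data}
\sup_{t\le T}\,\sup_k\,\br k^\alpha\bigl(|u_k(0)|+|f_k(t)|\bigr)<\infty
\qquad\text{for all }T<\infty.
\end{equation}
\begin{enumerate}
\item[(i)] For every $T<\infty$ and all small $\eps$,
$$
\sup_{t\le T}\,\sup_k\,\Bigl|\br k^\alpha u_k(t)
-\E_k\bigl[R_t\,\uno{\{\sigma_t\ge\eps\}}\bigr]\Bigr|\le C\eps^\nu .
$$
\item[(ii)] Let $d=1$, let $u(0)$ and $f$ have mean zero, and build the tree on
$\K=\Z\setminus\{0\}$ by omitting all words that contain $0$. If \eqref{e:data}
holds with $T=\infty$, then so does the estimate in \textup{(i)}.
\end{enumerate}
\end{corollary}
\begin{proof}
With $N$ and $n$ as in Section \ref{ss:burgers},
\begin{align*}
q_{k,(l,m)}(1-\e^{-\eps\la_m})
&\le C\eps^\nu\br k^{\alpha-2}\br N^{1+2\nu-\alpha}\br n^{-\alpha}\\
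&\le C\eps^\nu\br k^{2\nu-1}\br n^{-\alpha}.
\end{align*}
So $\eta(\eps)\le C\eps^\nu$. It remains to check the hypotheses of
Theorem \ref{thm:main}.

(i) We need $T_*=\infty$, which is the classical global regularity in our norm.
The solution is real, by uniqueness. Restart the mild equation at positive times
and use \eqref{e:tame}, first with $b=\alpha$ and then with $b=\alpha+1$. This
gives $|u_k(t)|\le C\br k^{-\alpha-2}$ locally uniformly on $(0,T_*)$, which
justifies the following estimates. Suppose that $T_*<\infty$. The maximum
principle bounds $\|u(t)\|_{L^\infty}$ on $[0,T_*)$. Let $s=\lfloor d/2\rfloor+1$.
The Gagliardo--Nirenberg--Moser inequality
$\|(u\cdot\nabla)u\|_{H^{s-1}}\le C\|u\|_{L^\infty}\|u\|_{H^s}$
(see \cite[Chapter 13]{Tay}) yields
$$
\frac d{dt}\|u\|_{H^s}^2\le C(1+\|u\|_{L^\infty}^2)\|u\|_{H^s}^2+C\|f\|_{H^{s-1}}^2 .
$$
The last term is bounded since $s-1<\alpha-d/2$. As $s>d/2$, the sum
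$\sum_n|u_n|$ is bounded on $[0,T_*)$. Now \eqref{e:tame} gives
$|F_k(\chi,\chi)(t)|\le C\br k^{-1}\|\chi\|_t$. The word $(k,0)$, or the word $(0)$
if $k=0$, shows that $q_k\ge1/(C_b\br k)$. So Lemma \ref{l:gronwall}(a) bounds
$\chi$ on $[0,T_*)$, contrary to Proposition \ref{p:exist}.

(ii) The mean of $u$ stays zero, so omitting the zero mode does not change the
solution. All constants below are independent of time. The energy identity and
Poincar\'e's inequality bound $\|u\|_{L^2}$. The $k$th coefficient of
$u\partial_xu$ is $\frac12\im k\sum_{l+m=k}u_lu_m$, so the mild equation gives
$|u_k|\le C|k|^{-1}$. Hence $\sum_{l+m=k}|u_lu_m|\le C|k|^{-1/2}$, and therefore
$|u_k|\le C|k|^{-b}$ with $b=\alpha\wedge\frac32>1$. By \eqref{e:tame}, any such
exponent $b>1$ improves to $\alpha\wedge(b+1)$. Thus $\chi$ is bounded.

To prove \eqref{e:stable}, let $v=I(Lv+g)$ on $[0,t]$. Let $V$ and $V^0$ be the
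functions with Fourier coefficients $|k|^{-\alpha}v_k$ and $|k|^{-\alpha}(Ig)_k$.
Then $|V^0|\le C\|g\|_t$. Solve $\partial_t\psi=\partial_x^2\psi-uV$ with
$\psi(0)=0$. Comparing Fourier coefficients gives $\partial_x\psi=V-V^0$, so
$$
\partial_t\psi=\partial_x^2\psi-u\,\partial_x\psi-uV^0 .
$$
The fundamental solution of $\partial_t-\partial_x^2+u\partial_x$ on the circle is
a Markov kernel. Over a time interval of length one it is bounded below by a
positive constant depending only on $\sup|u|$ (Aronson \cite{Aro}). It therefore
reduces oscillations by a fixed factor in unit time. By Duhamel's formula the
oscillation of $\psi$ in $x$ is at most $C\|g\|_t$, and so
$$
|v_k|\le C|k|^{\alpha+1}\|g\|_t\qquad\text{on }[0,t].
$$
We also have $|v_k|\le\|g\|_t+Cq_k\|v\|_t$, and $Cq_k\le\frac12$ for all but
finitely many $k$. Using the first bound for those finitely many $k$ and the
second for the rest, we obtain \eqref{e:stable}.
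\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Navier--Stokes equations with finite energy data}\label{s:ns}
By Theorem \ref{thm:main}(ii), the pruned expectations cannot converge in $\X_T$
once $T\ge T_*$. For the Navier--Stokes equations they nevertheless satisfy an
energy identity for all times. This also allows data that are far from bounded in
the weighted norms used so far.

\subsection{The cascade}
Let $d\in\{2,3\}$ and let $\mathcal O$ be $\R^d$ or the torus $[0,2\pi)^d$.
Consider
\begin{equation}\label{e:ns}
\partial_tu-\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad\Div u=0,\qquad u(0)=u^0 .
\end{equation}
The data $u^0\in L^2$ and $f\in L^2_\loc([0,\infty),L^2)$ are real and divergence
free, and on the torus they have mean zero. A \emph{Leray--Hopf solution} is a
real distributional solution which is weakly continuous in $L^2$, belongs to
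$L^2([0,T],H^1)$ for every $T$, and satisfies for every $t$
\begin{equation}\label{e:energy}
\|u(t)\|_{L^2}^2+2\int_0^t\|\nabla u\|_{L^2}^2\,ds
\le\|u^0\|_{L^2}^2+2\int_0^t\br{f,u}\,ds .
\end{equation}
It is \emph{suitable} if $p\in L^{3/2}_\loc$ and, in the sense of distributions,
\begin{equation}\label{e:local}
(\partial_t-\Delta)|u|^2+2|\nabla u|^2+\Div\bigl(|u|^2u+2pu\bigr)\le2f\cdot u .
\end{equation}

Let $\Gamma$ be $\R^d\setminus\{0\}$ with Lebesgue measure, or $\Z^d\setminus\{0\}$
with counting measure, and write
$u(x)=\int_\Gamma\hat u(\xi)\e^{\im\xi\cdot x}d\xi$. Functions on $\Gamma$ are
given the value zero at the origin. Fix Borel versions of $\hat u^0$ and $\hat f$
that are everywhere finite and orthogonal to $\xi$, with $\hat f(\cdot,\xi)$
locally integrable for every $\xi$. The mild form of \eqref{e:ns} is
$\hat u=v^\lin+\mathcal N(\hat u,\hat u)$, where
\begin{align*}
v^\lin(t,\xi)&=\e^{-|\xi|^2t}\hat u^0(\xi)+\int_0^t\e^{-|\xi|^2(t-s)}\hat f(s,\xi)\,ds,\\
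\mathcal N(v,w)(t,\xi)&=-\im\int_0^t\e^{-|\xi|^2(t-s)}\int_\Gamma
\bigl(\xi\cdot w(s,\xi-\xi')\bigr)\,\Pi_\xi v(s,\xi')\,d\xi'\,ds,
\end{align*}
and $\Pi_\xi$ is the orthogonal projection onto $\xi^\perp$.

Choose any measurable function $q(\xi,\xi')$, positive for $\xi'\neq\xi$ and zero
for $\xi'=\xi$, such that $d_\xi=1-\int_\Gamma q(\xi,\xi')\,d\xi'\ge0$. We require
$d_\xi>0$ unless $f=0$. A particle of type $\xi$ has rate $|\xi|^2$. It dies
without children with probability $d_\xi$, and it has a first child $\xi'$ and a
second child $\xi-\xi'$ with density $q(\xi,\xi')$. Define $R_t$ by
\eqref{e:eval}, with initial condition $\hat u^0$, forcing
$\hat f/(|\xi|^2d_\xi)$ (zero if $f=0$), and
$$
B_{\xi,\xi'}(a,b)=-\im\,\frac{(\xi\cdot b)\,\Pi_\xi a}{|\xi|^2\,q(\xi,\xi')} .
$$
It is essential that the product is not symmetrised: the second child carries the
advecting velocity. We define $\sigma_t$, $Z_t$ and $D_\eps$ as before.

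The cascade of \cite{LJS} in $\R^3$ has
$q(\xi,\xi')=|\xi|/(2\pi^3|\xi'|^2|\xi-\xi'|^2)$ and $d_\xi=\frac12$. Normalising
the modes by a majorizing kernel, as in \cite{BCDG}, only multiplies $R_t$ by a
factor depending on the root. If $d_\xi\ge\frac12$ for all $\xi$, the tree is
dominated by a critical Galton--Watson tree, so that
$\Pb_\xi[\sigma_t\ge\eps]\uparrow1$. Explosive cascades are allowed too, and then
the explosive trees are discarded, as in \cite{DPT}.

\subsection{Global convergence}
\begin{theorem}\label{thm:ns}
Under the above assumptions the following hold.
\begin{enumerate}
\item[(i)] For all $\eps>0$, $t\ge0$ and $\xi\in\Gamma$, the expectation
$$
v^\eps(t,\xi)=\E_\xi\bigl[R_t\,\uno{\{\sigma_t\ge\eps\}}\bigr]
$$
converges absolutely.
\item[(ii)] Every sequence $\eps\downarrow0$ has a subsequence along which
$v^\eps(t,\xi)$ converges for all $t\ge0$ and all $\xi\in\Gamma$. The limit is the
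Fourier transform of a suitable Leray--Hopf solution of \eqref{e:ns}.
\item[(iii)] If $d=2$, the full limit as $\eps\downarrow0$ exists for all $t$. If
$d=3$, it exists for $t\le T$ whenever there is a Leray--Hopf solution in
$L^a([0,T],L^b)$ with $2/a+3/b=1$ and $3<b<\infty$.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix $T<\infty$.

\emph{Integrability.} Let $m^N(t,\xi)=\E_\xi[|Z_t|\uno{\{H_t\le N\}}]$, and let
$m^\lin$ be $v^\lin$ with the data replaced by their absolute values. The
identities \eqref{e:recZ} and \eqref{e:memory} do not use the countability of the
types. They give $m^0\le m^\lin$ and
\begin{equation}\label{e:major}
m^{N+1}(t,\xi)\le m^\lin(t,\xi)+\int_0^t|\xi|\e^{-|\xi|^2(t-s)}
\bigl(m^N(s)*D_\eps m^N(s)\bigr)(\xi)\,ds .
\end{equation}
Put $M_N(t)=\sup_{s\le t}\|m^N(s)\|_{L^2(\Gamma)}$. As $\e^{-\eps|\xi|^2}$ is square
integrable, $\|D_\eps m^N(s)\|_{L^1}\le C_\eps M_N((s-\eps)^+)$. By Young's
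inequality, for $t\le T$,
$$
M_N(t)\le M_{N+1}(t)\le C+C_\eps\int_0^t(t-s)^{-1/2}M_N(s)\,M_N\bigl((s-\eps)^+\bigr)\,ds .
$$
So each $M_N(T)$ is finite, by induction on $N$. If $M_N(n\eps\wedge T)$ is bounded
uniformly in $N$, the inequality is linear on $[0,(n+1)\eps\wedge T]$. The singular
Gronwall lemma then gives a bound there that is uniform in $N$. Hence
$m(t,\xi)=\E_\xi|Z_t|$ is bounded in $L^2(\Gamma)$ for $t\le T$. By the
Cauchy--Schwarz inequality the convolutions in \eqref{e:major} are uniformly
bounded, so $m(t,\xi)$ is finite for every $\xi$. This proves (i). Taking
expectations in \eqref{e:recZ} gives, for all $t$ and $\xi$,
\begin{equation}\label{e:nsdelay}
v^\eps=v^\lin+\mathcal N(v^\eps,D_\eps v^\eps).
\end{equation}

\emph{The energy identity.} Let $u^\eps(t)\in L^2$ have Fourier transform
$v^\eps(t)$, and let
$$
U^\eps(t)=\e^{\eps\Delta}u^\eps\bigl((t-\eps)^+\bigr).
$$
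Both fields are divergence free, and $U^\eps$ is bounded on
$[0,T]\times\mathcal O$. Equation \eqref{e:nsdelay} is the mild form of
\begin{equation}\label{e:retarded}
\partial_tu^\eps-\Delta u^\eps+(U^\eps\cdot\nabla)u^\eps+\nabla p^\eps=f,
\end{equation}
with $p^\eps=(-\Delta)^{-1}\sum_{i,j}\partial_i\partial_j(U_i^\eps u_j^\eps)$. The
products $U_i^\eps u_j^\eps$, and hence $p^\eps$, lie in $L^\infty([0,T],L^2)$. So
the linear theory of the heat equation gives
$$
u^\eps\in C([0,T],L^2)\cap L^2([0,T],H^1),\qquad\partial_tu^\eps\in L^2([0,T],H^{-1}).
$$
If $u^\eps$ is real up to time $n\eps$, then $U^\eps$ is real up to time
$(n+1)\eps$. The imaginary part of $u^\eps$ then solves a linear equation with zero
data, and vanishes by the energy estimate. Thus $u^\eps$ is real. Testing
\eqref{e:retarded} with $u^\eps$ gives \eqref{e:energy} for $u^\eps$, with
equality. Testing with $u^\eps$ times a cut-off function gives
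\begin{equation}\label{e:localeps}
(\partial_t-\Delta)|u^\eps|^2+2|\nabla u^\eps|^2
+\Div\bigl(|u^\eps|^2U^\eps+2p^\eps u^\eps\bigr)=2f\cdot u^\eps .
\end{equation}

\emph{Compactness.} From here on we follow the scheme of Leray \cite{Ler} and of
\cite[Appendix]{CKN}. By the energy identity, $u^\eps$ is bounded in
$L^\infty([0,T],L^2)\cap L^2([0,T],H^1)$, uniformly in $\eps$. The same holds for
$U^\eps$; on $[0,\eps]$ use
$\eps\|\nabla\e^{\eps\Delta}u^0\|_{L^2}^2\le\|u^0\|_{L^2}^2$. Let
$Q=[0,T]\times\mathcal O$. By interpolation, both fields are bounded in
$L^2(Q)\cap L^{10/3}(Q)$, and so in $L^3(Q)$. By the Calder\'on--Zygmund
inequality $p^\eps$ is bounded in $L^{3/2}(Q)$. Since $L^1\subset H^{-2}$, the
derivatives $\partial_tu^\eps$ are bounded in $L^2([0,T],H^{-3})$. The
Aubin--Lions lemma \cite[Chapter III]{Tem} shows that $(u^\eps)$ is relatively
compact in $L^2([0,T],L^2_\loc)$.

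If $\mathcal O=\R^d$, integrate \eqref{e:localeps} against $\varphi(x/\rho)$, where
$0\le\varphi\le1$ is smooth, vanishes for $|x|\le1$ and equals one for $|x|\ge2$.
For $\rho\ge1$ and $t\le T$ we get
$$
\int_{|x|>2\rho}|u^\eps(t)|^2\,dx\le\int_{|x|>\rho}|u^0|^2\,dx+\frac C\rho
+C\|f\uno{\{|x|>\rho\}}\|_{L^2(Q)} .
$$
The right hand side does not depend on $\eps$ and tends to zero as
$\rho\to\infty$. So for both domains $(u^\eps)$ is relatively compact in $L^2(Q)$.

\emph{Passage to the limit.} By a diagonal argument, choose a subsequence along
which $u^\eps\to u$ in $L^2(Q)$ for every $T$. Time translations and the heat
semigroup are strongly continuous contractions on $L^2$, so also $U^\eps\to u$ in
$L^2(Q)$. By interpolation both converge in $L^3(Q)$. For all $\xi$ and $t\le T$,
$$
\bigl|\mathcal N(v^\eps,D_\eps v^\eps)-\mathcal N(\hat u,\hat u)\bigr|(t,\xi)
\le C|\xi|\,\|U^\eps\otimes u^\eps-u\otimes u\|_{L^1(Q)}\longrightarrow0 .
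$$
Thus, by \eqref{e:nsdelay}, $v^\eps$ converges everywhere to
\begin{equation}\label{e:limit}
v=v^\lin+\mathcal N(\hat u,\hat u).
\end{equation}
Since $v^\eps(t)$ is bounded in $L^2$, it also converges weakly to $v(t)$ for each
$t$. After changing $u$ on a null set of times we have $\hat u(t)=v(t)$ for all
$t$. Then $u$ solves \eqref{e:ns}, and it is weakly continuous because
$v(\cdot,\xi)$ is continuous. Weak lower semicontinuity gives \eqref{e:energy}.
Finally $p^\eps$ converges in $L^{3/2}(Q)$ to the pressure $p$ of $u$. So every
term of \eqref{e:localeps} converges in distributions, except possibly
$|\nabla u^\eps|^2$, for which we have lower semicontinuity. This gives
\eqref{e:local} and proves (ii).

Leray--Hopf solutions are unique for $d=2$ \cite[Chapter III]{Tem}. For $d=3$ they
all agree on $[0,T]$ if one of them lies in the class stated in (iii), by the
weak--strong uniqueness theorem of Prodi and Serrin \cite{Ser}. In either case
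\eqref{e:limit} shows that all subsequential limits agree at every $(t,\xi)$ in
the stated range. This proves (iii).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pruning by genealogy}\label{s:nogo}
We return to \eqref{e:system}, with $S$ a single point. The \emph{genealogy}
$\mathcal G_t$ is the ordered family tree of the particles counted by $N_t$, each
leaf being marked as dead ($\bullet$) or as still alive at time $t$ ($\circ$).
Types and times are not recorded. For each finite genealogy $\tau$, the functional
$R_t$ is bounded on $\{\mathcal G_t=\tau\}$, and we put
$$
\chi_k^\tau(t)=\E_k\bigl[R_t\,\uno{\{\mathcal G_t=\tau\}}\bigr].
$$
The pruning of \cite{BRT} is determined by $\mathcal G_t$. It gives the root the
label $n$, lowers the label by one at each second child, and discards the tree if
the life of a particle with label $0$ ends before $t$. Pruning after $n$
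generations, as in \cite{LJS,BCDG}, is also determined by $\mathcal G_t$.

\subsection{An ODE example}
The obstruction is monodromy. Let $z(t)$ be a smooth path in $\C\setminus\{1\}$
that starts at $0$, winds once around $1$, and then stays at $0$. Consider
$$
\dot u=-u+\tfrac12\e^{2t}\dot z(t)\,u^3,\qquad u(0)=1,
$$
with one type and ternary branching at rate one. The solution is
$\e^{-t}(1-z(t))^{-1/2}$, the root being continued along the path. After the loop
it equals $-\e^{-t}$. On the other hand, by induction, a genealogy with $n$
branchings contributes a constant multiple of $\e^{-t}z(t)^n$. After the loop only
the trivial genealogy contributes, and it gives $+\e^{-t}$.

\subsection{A quadratic system}
The example has a cubic term with a time dependent coefficient, so it is outside
the class (2.1) of \cite{BRT}. To produce the same effect within that class, we
use one mode for each time derivative of a few auxiliary functions.

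\begin{theorem}\label{thm:nogo}
There is a system \eqref{e:system} with $r=1$, with only words of length two, and
with $B_{k,\el}(a,b)=12ab$, which has the following properties. The initial
condition is zero, the forcing is bounded, and the solution is global and bounded.
For one type $k$ and all $t\ge2$,
$$
\chi_k(t)=2\e^{-t},\qquad\text{but}\qquad\chi_k^\tau(t)=0\quad\text{for every genealogy }\tau .
$$
Consequently $\E_k[R_t\,\Theta(\mathcal G_t)]=0$ for every function $\Theta$ for
which this expectation converges absolutely.
\end{theorem}
\begin{proof}
\emph{The system.} Let $\theta$ be a smooth real function with $\theta=0$ on
$(-\infty,0]$ and $\theta=1$ on $[1,\infty)$, whose derivatives satisfy
\begin{equation}\label{e:gevrey}
\sup|\theta^{(j)}|\le C^{j+1}(j!)^2 .
\end{equation}
A normalised primitive of $\exp(-1/(t(1-t)))\uno{(0,1)}(t)$ will do. Put
$\phi(t)=\theta(t-1)$ and $z=1-\e^{2\pi\im\phi}$, and define
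$$
G=\dot z,\qquad W=-2\pi\im\dot\phi,\qquad X=\theta\e^{-2\pi\im\phi},\qquad
Y=\e^{-2\pi\im\phi}-\e^{-\pi\im\phi}.
$$
These functions also satisfy bounds of the form \eqref{e:gevrey}, since this
Gevrey class is stable under differentiation, products and exponentiation. They
vanish to infinite order at $t=0$. As $\dot\theta$ is supported in $[0,1]$ and
$\dot\phi$ in $[1,2]$,
\begin{equation}\label{e:GWXY}
W=GX,\qquad\dot X=\dot\theta+WX,\qquad\dot Y=\tfrac12W(X+Y).
\end{equation}
For $t\ge2$ we have $z(t)=0$ and $Y(t)=2$.

For two sequences write $[a,b]_j=\sum_{i=0}^j\binom jia_ib_{j-i}$, and let
$\mu_j=j^3$. Consider the following equations for unknowns $g_j$, $w_j$, $x_j$
($j\ge0$) and $y$, with zero initial data:
\begin{equation}\label{e:jets}
\begin{aligned}
\dot g_j&=-g_j+\e^t\bigl(2G^{(j)}+G^{(j+1)}\bigr),\\
\dot w_j&=-\mu_{j+1}w_j+\mu_{j+1}[g,x]_j+[g,x]_{j+1},\\
\dot x_j&=-(1+\mu_j)x_j+\mu_j[w,x]_{j-1}+[w,x]_j
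 +\e^{-t}\bigl(\mu_j\theta^{(j)}+\theta^{(j+1)}\bigr),\\
\dot y&=-y+\tfrac12w_0(x_0+y).
\end{aligned}
\end{equation}
Terms containing $\mu_0=0$ are absent. A solution is
\begin{equation}\label{e:jetsol}
g_j=\e^tG^{(j)},\qquad w_j=W^{(j)},\qquad x_j=\e^{-t}X^{(j)},\qquad y=\e^{-t}Y .
\end{equation}
Indeed, Leibniz' rule and \eqref{e:GWXY} give $[g,x]_j=W^{(j)}$ and
$[w,x]_j=\e^{-t}(X-\theta)^{(j+1)}$.

\emph{The weights.} Let $M_j=(j!)^3$ and $M_j'=(j+1)M_j$. As components $\chi_k$
take $g_j/M_j$, $w_j/M_j'$, $x_j/M_j$ and $y$. As rates $\la_k$ take the
coefficients of the linear terms in \eqref{e:jets}. The system becomes
$$
\dot\chi_k=\la_k\Bigl[-\chi_k+\sum_{l,m}c_{k,(l,m)}\chi_l\chi_m+h_k\Bigr],
$$
with constants $c_{k,(l,m)}\ge0$ and with the factors ordered as in
\eqref{e:jets}. By \eqref{e:gevrey}, both $h_k(t)$ and the solution $\chi_k(t)$ are
bounded uniformly in $k$ and $t$. Let $c_k=\sum_{l,m}c_{k,(l,m)}$. We have
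$$
\sum_i\binom jiM_iM_{j-i}=M_j\sum_i\binom ji^{-2}\le3M_j,\qquad
\sum_i\binom jiM_i'M_{j-i}\le3M_j' .
$$
Therefore $c_{g_j}=0$, $c_y=1$, and
\begin{align*}
c_{w_j}&\le\frac{3(\mu_{j+1}M_j+M_{j+1})}{\mu_{j+1}M_j'}=\frac6{j+1},\\
c_{x_j}&\le\frac{3(\mu_jM_{j-1}'+M_j')}{(1+\mu_j)M_j}=\frac{3(2j+1)}{1+j^3}.
\end{align*}
So $c_k\le6$ and $c_k\to0$. Setting $q_{k,\el}=c_{k,\el}/12$, $d_k=1-q_k\ge\frac12$
and $\ga_k=h_k/d_k$, we obtain a system of the stated form which satisfies
\eqref{e:q}. Its $y$ component equals $2\e^{-t}$ for $t\ge2$.

\emph{The contributions of the genealogies.} Let $g_j^\tau$, $w_j^\tau$,
$x_j^\tau$, $y^\tau$ be the $\chi_k^\tau$ with the weights removed. They are found
by conditioning on the life of the root. For $\tau=\circ$ they vanish. For
$\tau=\bullet$ they solve \eqref{e:jets} without the quadratic terms. Suppose that
the root of $\tau$ has the subtrees $\tau_1$ and $\tau_2$. Then they solve
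\eqref{e:jets} without the forcing terms, the first factor of each product being
taken from $\tau_1$ and the second from $\tau_2$. The initial values are zero in
all cases.

We claim that they are given by \eqref{e:jetsol}, with $G,W,X,Y$ replaced by
functions $G^\tau,W^\tau,X^\tau,Y^\tau$ defined as follows. For $\tau=\circ$ all
four are zero. For $\tau=\bullet$ we take $G^\bullet=\dot z$, $X^\bullet=\theta$
and $W^\bullet=Y^\bullet=0$. Otherwise
\begin{gather*}
G^\tau=0,\qquad W^\tau=G^{\tau_1}X^{\tau_2},\qquad
X^\tau(t)=\int_0^tW^{\tau_1}X^{\tau_2}\,ds,\\
Y^\tau(t)=\frac12\int_0^tW^{\tau_1}(X^{\tau_2}+Y^{\tau_2})\,ds .
\end{gather*}
The claim is immediate for $\circ$ and $\bullet$. If it holds for $\tau_1$ and
$\tau_2$, then Leibniz' rule gives
$$
[g^{\tau_1},x^{\tau_2}]_j=(W^\tau)^{(j)},\qquad
[w^{\tau_1},x^{\tau_2}]_j=\e^{-t}(X^\tau)^{(j+1)} .
$$
So the proposed functions solve the scalar linear equations that determine the
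contributions of $\tau$. They also have zero initial values, since all the
functions involved vanish to infinite order at $0$. The claim follows.

On $[0,1]$ every $G^\tau$ vanishes, and hence so do $W^\tau$ and $Y^\tau$. On
$[1,\infty)$ we have $X^\bullet=1$. By induction, on that interval $X^\tau$ and
$Y^\tau$ are polynomials in $z$, and $W^\tau$ is $\dot z$ times a polynomial in
$z$. For $t\ge2$ we have $z(t)=z(1)$, so $Y^\tau(t)=Y^\tau(1)=0$. Thus
$y^\tau(t)=0$ for all $\tau$. The last assertion of the theorem follows by summing
over the countably many genealogies.
\end{proof}

\begin{remark}
After the types are enumerated by $\Z$, this system satisfies all the assumptions
of \cite{BRT}. By \cite[Proposition 5.2]{BRT} their pruned expectations are well
defined for all $n$ and $t$. In the mode $y$ and for $t\ge2$ they are all zero, so
they converge to a wrong value. For the same tree and the same functional,
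Theorem \ref{thm:main} gives the correct value $2\e^{-t}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
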